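\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{float}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\cJ}{\mathcal{J}}

\tikzset{>=stealth, cable/.style={line width=1.4pt},
  over/.style={preaction={draw=white,-,line width=4.5pt}}}
\newcommand{\bx}[2]{\draw[fill=white] (#1-.08,#2-.3) rectangle (#1+.08,#2+.3);}
\newcommand{\fourboxes}{%
  \draw[cable] (-1.4,.6)--(-1,.6) (1,-.6)--(1.4,-.6);
  \draw[cable,->] (1,.6)--(1.5,.6);
  \draw[cable,->] (-1,-.6)--(-1.5,-.6);
  \bx{-1}{.6}\bx{1}{.6}\bx{-1}{-.6}\bx{1}{-.6}}

\title[The colored HOMFLY-PT formula for twist knots]
{A short proof of the colored HOMFLY-PT formula for twist knots}
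\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawagoe's double sum for the colored HOMFLY-PT
polynomials of twist knots, and of the single sums for the trefoil and the
figure-eight knot. It uses one uncolored loop and Newton interpolation,
and it covers double twist knots as well.
\end{abstract}

\maketitle

\section{Introduction}
The colored Jones polynomial of a twist knot is given by a double sum, by work of
Habiro \cite{H} and Masbaum \cite{M}. For the HOMFLY-PT polynomial in symmetric
colors, formulas of this kind were conjectured in \cite{IMMM,NRZS}, and Kawagoe
\cite[Theorem 5.1]{K} proved one for all twist knots. Chen, Liu and Zhu \cite{CLZ}
extended it to double twist knots by using Kawagoe's lemmas. Their extension is in
turn an input to the theorem of Fang and Zhou \cite{FZ} on rectangular colors.
This article proves the formulas of \cite{K} directly from the skein relations.

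Kawagoe produces full twists by encircling two opposite cables with certain
combinations $R_i$ of symmetrizers. To find the action of $R_i$, he uses projectors
for a pair of opposite cables, computes the action of an encircling symmetrizer
and antisymmetrizer, and carries out a long induction with a determinant formula.
Our starting point is that the eigenvalues he obtains are the values of the
Newton polynomials
\[
N_i(x)=(x-\lambda_0)(x-\lambda_1)\cdots(x-\lambda_{i-1})
\]
at the eigenvalues $\lambda_k$ of a map $C$ given by a \emph{single uncolored loop}.
We therefore work with $N_i(C)$ from the outset. Two local computations show that
the full twist $T$ is a polynomial in $C$, so that
\[
T^p=\sum_i t_{i,p}\,N_i(C),
\]
where $t_{i,p}$ is a divided difference. This is the inner sum of the formula.
The $N_i$ are orthogonal for the pairing given by the two twist regions of the
knot, and their norms follow by comparing two coefficients. This gives the outer
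sum. We need no antisymmetrizers, no projectors for opposite cables, and no formula
for closing or recoupling symmetrizers.

The plan of expanding a twist in Newton polynomials of a loop and then using
orthogonality is due to Habiro and Masbaum for $\mathfrak{sl}_2$.
The encircling map and its eigenvalues were studied by Morton and Hadji \cite{MH}.
Wedrich \cite{W} evaluates all $2$-bridge links as iterated sums by letting twists
act on four-ended diagrams like those of Section~\ref{sec:calc}, and the two
Casimir operators of a four-point space also appear in \cite{FZ}.
The linear algebra in Proposition~\ref{prop:orth} is modeled on the split basis
of a Leonard pair \cite{T}. No result of these papers is assumed below.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:eigen} contains the
two local computations, and Section~\ref{sec:twist} derives the twisting formula
from them. The knots are evaluated in Section~\ref{sec:calc}.

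\section{Preliminaries}\label{sec:prelim}
We work over $\mathbb{Q}(a,q)$ with the symbols of \cite{K}:
\begin{gather*}
\{k\}=q^k-q^{-k},\qquad \{k;a\}=aq^k-a^{-1}q^{-k},\qquad [k]=\{k\}/\{1\},\\
\{k\}_i=\prod_{j=0}^{i-1}\{k-j\},\quad
\{k;a\}_i=\prod_{j=0}^{i-1}\{k-j;a\},\quad
\{k\}!=\{k\}_k,\quad \qbin{k}{i}=\frac{\{k\}_i}{\{i\}!}.
\end{gather*}
For $k,i\geq0$, put
\[
\lambda_k=\{k\}\{k-1;a\},\qquad \mu_k=a^{2k}q^{2k(k-1)},\qquad
N_i(x)=\prod_{k=0}^{i-1}(x-\lambda_k).
\]
The $\lambda_k$ are distinct, because
\begin{equation}\label{eq:diff}
\lambda_k-\lambda_l=\{k-l\}\{k+l-1;a\}.
\end{equation}

Framed oriented tangles are taken modulo the HOMFLY-PT skein relations:
\begin{enumerate}
\item a disjoint trivial loop is a factor $\delta=\{0;a\}/\{1\}$;
\item a positive crossing minus a negative one is $\{1\}$ times their oriented smoothing;
\item a positive curl is a factor $a$, and a negative curl is a factor $a^{-1}$.
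\end{enumerate}
They assign a value $\langle L\rangle$ to each framed link $L$, with
$\langle\varnothing\rangle=1$ \cite{HOMFLY,PT}. This value does not change when
all orientations are reversed.

The $q$-symmetrizer $f_m$, drawn as a box on a cable of $m$ strands, is the unique
nonzero linear combination of $m$-braids with
\[
f_m^2=f_m,\qquad \sigma_jf_m=f_m\sigma_j=qf_m\quad(1\leq j<m),
\]
where $\sigma_j$ is a positive crossing (see \cite{AM}). It follows that a box
absorbs a smaller box placed on some of its strands. By uniqueness, a box is
unchanged when it is turned over or when all its strands are reversed.
For a knot $K$ with framing $0$, let $K(H_n)$ be its $n$-cable with a box inserted.
The colored HOMFLY-PT polynomial is
\[
\mathscr{H}_n(K)=\langle K(H_n)\rangle/\langle\mathrm{Unknot}(H_n)\rangle.
\]

We use the following form of the relation (2) for cables.

\begin{lemma}\label{lem:cable}
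Let one strand cross an $m$-cable between two boxes, positively in $L_+$ and
negatively in $L_-$. Let $L_0$ be the crossingless diagram with the same ends and
boxes \textup{(}Figure~\ref{fig:cable}\textup{)}. Then $L_+-L_-=\{m\}L_0$.
\end{lemma}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.8]
\begin{scope}
\draw[->] (0,-.8)--(0,.8);
\draw[cable,over,->] (-1.2,0)--(1.3,0);
\bx{-.8}{0}\bx{.8}{0}
\node at (0,-1.2) {$L_+$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[cable,->] (-1.2,0)--(1.3,0);
\draw[over,->] (0,-.8)--(0,.8);
\bx{-.8}{0}\bx{.8}{0}
\node at (0,-1.2) {$L_-$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[cable,->] (-1.2,0)--(1.3,0);
\draw (0,-.8) to[out=90,in=180] (.8,-.2);
\draw[->] (-.8,.2) to[out=0,in=270] (0,.8);
\bx{-.8}{0}\bx{.8}{0}
\node at (0,-1.2) {$L_0$};
\end{scope}
\end{tikzpicture}
\caption{Thick lines are cables and thin lines are single strands}
\label{fig:cable}
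\end{figure}

\begin{proof}
We have $L_\pm=(1\otimes f_m)\,\sigma_1^{\pm1}\cdots\sigma_m^{\pm1}\,(f_m\otimes1)$
and $L_0=(1\otimes f_m)(f_m\otimes1)$. Switching the crossings one at a time gives
\[
\sigma_1\cdots\sigma_m-\sigma_1^{-1}\cdots\sigma_m^{-1}
=\{1\}\sum_{j=1}^m(\sigma_{j+1}\cdots\sigma_m)(\sigma_1^{-1}\cdots\sigma_{j-1}^{-1}).
\]
The two boxes absorb the two factors, and $\{1\}\sum_{j=1}^mq^{m-j}q^{1-j}=\{m\}$.
\end{proof}

Now consider tangles $\tau$ in a horizontal cylinder, composed from left to right.
Define
\begin{align*}
C\tau&=(\tau\text{ encircled by one loop around the cylinder})-\delta\tau,\\
T\tau&=\tau\text{ followed by a right-handed full twist of the band of all its strands}.
\end{align*}
The loop and the twist can be slid along the cylinder. Hence $C$ and $T$ commute,
and either of them can be applied to any one factor of a composite tangle.

Let $I_m$ consist of two oppositely oriented $m$-cables with boxes, an upper cable
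$A$ and a lower cable $B$. For $m\geq1$, let $U_m$ be obtained by replacing the two
innermost strands, between the boxes, by two turnbacks (Figure~\ref{fig:IU}).
Let $\cJ_m$ be the span of the composites $\tau I_{m-1}\tau'$ that have the same
ends as $I_m$. We set $U_0=0$ and $\cJ_0=0$. Then $U_m\in\cJ_m$, and $\cJ_m$ is
stable under $C$ and $T^{\pm1}$. Moreover, a polynomial in $C$ and $T^{\pm1}$ that
kills $I_{m-1}$ also kills $\cJ_m$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.8]
\begin{scope}
\draw[cable] (-1,.6)--(1,.6) (-1,-.6)--(1,-.6);
\fourboxes
\node at (0,.9) {\scriptsize $m$}; \node at (0,-.9) {\scriptsize $m$};
\node at (-1.8,.6) {$A$}; \node at (-1.8,-.6) {$B$};
\node at (0,-1.5) {$I_m$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw[cable] (-1,.7)--(1,.7) (-1,-.7)--(1,-.7);
\draw (-1,.4)--(-.7,.4) arc (90:-90:.4)--(-1,-.4);
\draw (1,.4)--(.7,.4) arc (90:270:.4)--(1,-.4);
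\fourboxes
\node at (0,1) {\scriptsize $m-1$}; \node at (0,-1) {\scriptsize $m-1$};
\node at (0,-1.5) {$U_m$};
\end{scope}
\end{tikzpicture}
\caption{The tangles $I_m$ and $U_m$}
\label{fig:IU}
\end{figure}

\section{Eigenvalues of $C$ and $T$}\label{sec:eigen}
We show that, modulo $\cJ_m$, the maps $C$ and $T$ multiply $I_m$ by $\lambda_m$
and $\mu_m$. For $C$ we also need the remainder.

\subsection{The encircling map}
\begin{lemma}\label{lem:C}
For $m\geq0$, and for either orientation of the loop and of $I_m$,
\[
CI_m=\lambda_mI_m-\{m\}^2U_m.
\]
\end{lemma}

\begin{proof}
The case $m=0$ is the relation (1), so let $m\geq1$. The four choices of
orientations are related by half-turns about the coordinate axes, so it suffices to
treat the first diagram of Figure~\ref{fig:loop}. There the left half of the loop
passes over both cables and the right half passes under both. The loop crosses $A$
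positively and $B$ negatively.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.85]
\begin{scope}
\draw (-.4,-1.1) arc (180:360:.4)--(.4,1.1) arc (0:180:.4);
\draw[cable,over] (-1,.6)--(1,.6) (-1,-.6)--(1,-.6);
\draw[over] (-.4,1.1)--(-.4,-1.1);
\draw[->] (-.4,.1)--(-.4,-.1);
\fourboxes
\node at (0,-1.95) {$L_{+-}$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw[cable] (-1,.6)--(1,.6) (-1,-.6)--(1,-.6);
\draw (-1,.8)--(.1,.8) arc (270:360:.3) arc (0:180:.4);
\draw[over] (-.4,1.1)--(-.4,-1.1) arc (180:360:.4)--(.4,.1);
\draw (.4,.1) arc (180:90:.3)--(1,.4);
\draw[->] (-.4,.1)--(-.4,-.1);
\fourboxes
\node at (0,-1.95) {$L_{0+}$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw[cable] (-1,.6)--(1,.6) (-1,-.6)--(1,-.6);
\draw (-1,.8)--(.1,.8) arc (270:360:.3) arc (0:180:.4);
\draw (-1,-.8)--(.1,-.8) arc (90:0:.3) arc (360:180:.4);
\draw[over] (-.4,1.1)--(-.4,-1.1);
\draw (1,.4)--(.8,.4) arc (90:270:.4)--(1,-.4);
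\draw[->] (-.4,.1)--(-.4,-.1);
\fourboxes
\node at (0,-1.95) {$L_{00}$};
\end{scope}
\end{tikzpicture}
\caption{Resolving the right half of the loop}
\label{fig:loop}
\end{figure}

Write $L_{\epsilon\eta}$ for the diagram in which the right half meets $A$ as in
$L_\epsilon$ and meets $B$ as in $L_\eta$. The boxes slide under the left half,
so Lemma~\ref{lem:cable} applies at both places and gives
\[
L_{+-}=L_{-+}+\{m\}(L_{0+}-L_{-0})-\{m\}^2L_{00}.
\]
In $L_{-+}$ the loop lies over everything, so $L_{-+}=\delta I_m$.
In $L_{0+}$ the loop has become part of the top strand of $A$, and it can be pulled
off $B$. This strand then has a positive curl and crosses the other $m-1$ strands of
$A$ positively, so $L_{0+}=aq^{m-1}I_m$. In the same way
$L_{-0}=a^{-1}q^{1-m}I_m$.

In $L_{00}$ a turnback joins the two right boxes. The arc joining the two left
boxes has a positive curl, $m-1$ positive crossings with $A$, $m-1$ negative
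crossings with $B$, and a negative curl. The resulting factors cancel, so
$L_{00}=U_m$. Therefore
$L_{+-}-\delta I_m=\{m\}\{m-1;a\}I_m-\{m\}^2U_m$.
\end{proof}

\subsection{The twist map}
\begin{lemma}\label{lem:T}
For $m\geq0$, we have $TI_m\equiv\mu_mI_m\pmod{\cJ_m}$.
\end{lemma}

\begin{proof}
The full twist of the band consists of a full twist of each cable and two crossings
of $A$ with $B$. The twist of one cable has $m$ positive curls and $m(m-1)$
positive crossings, so the two cable twists contribute $\mu_m$.

It remains to consider the two cable crossings. Say that $A$ is on top in the
first and $B$ in the second. Write the first as a braid word and switch its
$m^2$ crossings one at a time, from left to right. At the end $B$ is on top
throughout, and the diagram is $I_m$.

Each switch adds a multiple of a diagram in which one crossing is smoothed. Since
the cables point in opposite directions, the smoothing creates a turnback joining
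the two left boxes. To the left of the smoothing, $B$ is on top at every crossing.
So this turnback lies over the other strands of $A$ and under the other strands of
$B$. Pull it back between these two layers until it is the left turnback of $U_m$.
This creates only crossings within $A$ and within $B$ next to the left boxes,
which absorb them. We may then insert $f_{m-1}$ on the $m-1$ remaining strands of
each left box. Hence the diagram belongs to $\cJ_m$.
\end{proof}

\section{A twisting formula}\label{sec:twist}
Let $p$ be an integer. By Newton's interpolation formula, the polynomial
$\omega=\sum_{i=0}^nt_{i,p}N_i$ satisfies $\omega(\lambda_k)=\mu_k^p$ for
$0\leq k\leq n$, where
\[
t_{i,p}=\sum_{k=0}^i\frac{\mu_k^p}{\prod_{0\leq j\leq i,\ j\neq k}(\lambda_k-\lambda_j)}.
\]
By \eqref{eq:diff}, the denominator is
$(-1)^{i-k}\{k\}!\,\{i-k\}!\,\{i+k-1;a\}_{i+1}/\{2k-1;a\}$. Thus
$t_{i,p}=(-1)^is_{i,p}$, where
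\begin{equation}\label{eq:s}
s_{i,p}=\sum_{k=0}^i(-1)^k\frac{(a^kq^{k(k-1)})^{2p}}{\{k\}!\,\{i-k\}!}\,
\frac{\{2k-1;a\}}{\{i+k-1;a\}_{i+1}}.
\end{equation}

\begin{proposition}\label{prop:twist}
For $n\geq0$ and $p\in\mathbb{Z}$, we have
$T^pI_n=\sum_{i=0}^nt_{i,p}N_i(C)I_n$.
\end{proposition}

\begin{proof}
Put $Z=T^p-\omega(C)$. We prove by induction on $m=0,\ldots,n$ that
$N_{m+1}(C)$ and $Z$ kill $I_m$. By the induction hypothesis, or trivially
if $m=0$, both $N_m(C)$ and $Z$ kill $\cJ_m$. Since $(C-\lambda_m)I_m\in\cJ_m$ by
Lemma~\ref{lem:C}, we obtain
\[
N_{m+1}(C)I_m=0,\qquad (C-\lambda_m)ZI_m=0.
\]
Lemmas~\ref{lem:C} and~\ref{lem:T} also give
$ZI_m\equiv(\mu_m^p-\omega(\lambda_m))I_m=0$ modulo $\cJ_m$. Hence
\[
0=N_m(C)ZI_m=N_m(\lambda_m)ZI_m.
\]
As $N_m(\lambda_m)\neq0$, this gives $ZI_m=0$.
\end{proof}

For a single twist the coefficients are products.

\begin{lemma}\label{lem:one}
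We have
\[
t_{i,1}=\frac{a^iq^{i(i-1)/2}}{\{i\}!},\qquad
t_{i,-1}=(-1)^i\,\frac{a^{-i}q^{-i(i-1)/2}}{\{i\}!}.
\]
\end{lemma}

\begin{proof}
For a variable $y$, induction on $k$ with the $q$-Pascal rule gives the familiar
expansion
\[
y^k=\sum_{i=0}^kq^{-i(k-i)}\qbin{k}{i}\prod_{j=0}^{i-1}(y-q^{-2j}).
\]
Take $y=a^2q^{2k-2}$, so that $y^k=\mu_k$ and
$y-q^{-2j}=aq^{k-1-j}\{k+j-1;a\}$. By \eqref{eq:diff}, the expansion becomes
\[
\mu_k=\sum_{i=0}^k\frac{a^iq^{i(i-1)/2}}{\{i\}!}\,N_i(\lambda_k).
\]
Since Newton coefficients are unique, this proves the first formula. The second
follows by the substitution $(a,q)\mapsto(a^{-1},q^{-1})$, which fixes $\lambda_k$
and inverts $\mu_k$.
\end{proof}

\section{Calculation of the colored HOMFLY-PT polynomial}\label{sec:calc}
Fix $n\geq0$. In the left diagram of Figure~\ref{fig:knot}, two squares are joined
by four arcs. The first square contains a horizontal pair of strands and the second
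a vertical pair. Giving these pairs $p$ and $r$ right-handed full twists produces the
double twist knot $K_{p,r}$. The twist knot is $K_p=K_{p,1}$. As in \cite{K},
$K_1$ is the left-handed trefoil and $K_{-1}$ is the figure-eight knot.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.95]
\foreach \e in {1,-1}{
\begin{scope}[yscale=\e]
\draw[cable] (1,0)--(1,.7) to[out=90,in=0] (.6,1) to[out=180,in=0] (-.6,.4)
 --(-2,.4) to[out=180,in=180] (-2,1.4)--(1,1.4) to[out=0,in=90] (1.6,.7)--(1.6,0);
\end{scope}}
\draw[dashed] (-2,-.7) rectangle (-.6,.7);
\draw[dashed] (.6,-.7) rectangle (2,.7);
\draw[fill=gray!20] (-1.6,-.6) rectangle (-1,.6); \node at (-1.3,0) {$F$};
\draw[fill=gray!20] (.7,-.3) rectangle (1.9,.3); \node at (1.3,0) {$G$};
\begin{scope}[xshift=5.5cm]
\draw[cable] (-1,.75)--(1,.75) (-1,-.75)--(1,-.75);
\draw[cable] (-1,.45)--(-.8,.45) arc (90:-90:.45)--(-1,-.45);
\draw[cable] (1,.45)--(.8,.45) arc (90:270:.45)--(1,-.45);
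\fourboxes
\node at (0,1.05) {\scriptsize $n-j$}; \node at (0,-1.05) {\scriptsize $n-j$};
\node at (-.6,0) {\scriptsize $j$}; \node at (.6,0) {\scriptsize $j$};
\end{scope}
\end{tikzpicture}
\caption{The pairing $(F,G)$ and the tangle $X_j$}
\label{fig:knot}
\end{figure}

Replace the strands by $n$-cables. For operators $F$ and $G$, put $FI_n$ in the
first square and $GI_n$, running vertically, in the second. Let $(F,G)$ be the value
of this diagram divided by $\langle\mathrm{Unknot}(H_n)\rangle$. For polynomials $F$ and
$G$, we write $(F,G)$ for $(F(C),G(C))$.
A full twist of a band with two opposite strands has two positive curls and two
negative crossings, so it keeps the framing $0$. Hence Proposition~\ref{prop:twist}
gives
\begin{equation}\label{eq:knot}
\mathscr{H}_n(K_{p,r})=(T^p,T^r)=\sum_{i,j=0}^nt_{i,p}\,t_{j,r}\,(N_i,N_j).
\end{equation}

The pairing of polynomials is symmetric. Indeed, draw the diagram on the sphere
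with the two squares at the poles. The half-turn about an axis through the
midpoints of two opposite joining arcs exchanges the squares. It carries the diagram of
$(F,G)$ to that of $(G,F)$, up to orientations. Reversing all orientations does not
change the value, and the orientations of the loops do not matter by
Lemma~\ref{lem:C}.

\begin{proposition}\label{prop:orth}
For $0\leq i,j\leq n$, we have $(N_i,N_j)=0$ if $i\neq j$, and
\[
(N_i,N_i)=(-1)^i\,\{i\}!\,\{n\}_i\,\{n+i-1;a\}_i\,\{i-2;a\}_i.
\]
\end{proposition}

\begin{proof}
For $0\leq j\leq n$, let $X_j$ be the crossingless tangle in a square with a box
$f_n$ at each corner, $n-j$ strands along each horizontal side, and $j$ strands along
each vertical side (Figure~\ref{fig:knot}). Thus $X_0=I_n$. The loop of $C$
surrounds the horizontal strands of $X_j$. Let $C'$ be the same map in the vertical
direction: its loop surrounds the two upper corners, and so it can be slid to
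surround the vertical strands. Since large boxes absorb small ones,
Lemma~\ref{lem:C} with $m=n-j$ and with $m=j$ gives
\begin{equation}\label{eq:bidiag}
(C-\lambda_{n-j})X_j=-\{n-j\}^2X_{j+1},\qquad
(C'-\lambda_j)X_j=-\{j\}^2X_{j-1},
\end{equation}
where $X_{-1}=X_{n+1}=0$. Let $\phi(\tau)$ be the normalized value of the diagram with
$\tau$ in the first square and $I_n$ in the second. Sliding the loops of the second
square along the two upper arcs, we get
\[
(F,G)=\phi\bigl(G(C')F(C)X_0\bigr).
\]

Let $W_i$ be the span of $X_0,\ldots,X_i$, with $W_{-1}=0$, and put $v_i=N_i(C)X_0$.
By \eqref{eq:bidiag}, we have $v_i\in W_i$ and $N_{i+1}(C')W_i=0$. So $(N_i,N_j)=0$
for $j>i$, and by symmetry also for $j<i$.

For the norms, rescale $X_j$ to
\[
Y_j=\prod_{k=0}^{j-1}(C-\lambda_{n-k})X_0=(-1)^j\bigl(\{n\}_j\bigr)^2X_j,
\]
and let $1\leq i\leq n$. Then $(C'-\lambda_i)Y_i=\{i\}^2\{n-i+1\}^2Y_{i-1}$.
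Both $v_i$ and $Y_i$ come from $X_0$ by monic polynomials of degree $i$ in $C$.
Comparing their coefficients of $C^{i-1}$, we find, modulo $W_{i-2}$, that
$v_{i-1}\equiv Y_{i-1}$ and $v_i\equiv Y_i+S_iY_{i-1}$, where
\[
S_i=\sum_{k=0}^{i-1}(\lambda_{n-k}-\lambda_k)
=\{n-1;a\}\sum_{k=0}^{i-1}\{n-2k\}=\{n-1;a\}\,[i]\,\{n-i+1\}.
\]
Therefore
\begin{equation}\label{eq:lower}
(C'-\lambda_i)v_i\equiv\gamma_iv_{i-1}\pmod{W_{i-2}},
\end{equation}
where, since $\lambda_i-\lambda_{i-1}=\{1\}\{2i-2;a\}$,
\begin{align*}
\gamma_i&=\{i\}^2\{n-i+1\}^2-(\lambda_i-\lambda_{i-1})S_i\\
&=\{i\}\{n-i+1\}\bigl(\{i\}\{n-i+1\}-\{2i-2;a\}\{n-1;a\}\bigr)\\
&=-\{i\}\{n-i+1\}\{n+i-1;a\}\{i-2;a\}.
\end{align*}
Apply $\phi\circ N_{i-1}(C')$ to \eqref{eq:lower}. This map kills $W_{i-2}$, and
$(x-\lambda_i)N_{i-1}$ differs from $N_i$ by a multiple of $N_{i-1}$, which is
orthogonal to $N_i$. Hence $(N_i,N_i)=\gamma_i\,(N_{i-1},N_{i-1})$.
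Since $(N_0,N_0)=1$, we obtain $(N_i,N_i)=\gamma_1\cdots\gamma_i$, as claimed.
\end{proof}

We can now read off Theorem 5.1 of \cite{K}, together with its extension to
double twist knots from \cite{CLZ}.

\begin{theorem}\label{thm:main}
Let $n\geq0$ and $p\in\mathbb{Z}$, and let $s_{i,p}=(-1)^it_{i,p}$ be the sum
\eqref{eq:s}. Then
\[
\mathscr{H}_n(K_p)=\sum_{i=0}^na^iq^{\frac{i(i-1)}{2}}\,\{i\}!\,s_{i,p}
\qbin{n}{i}\{n+i-1;a\}_i\,\{i-2;a\}_i.
\]
More generally, for every $r\in\mathbb{Z}$,
\[
\mathscr{H}_n(K_{p,r})=\sum_{i=0}^n(-1)^i\bigl(\{i\}!\bigr)^2s_{i,p}\,s_{i,r}
\qbin{n}{i}\{n+i-1;a\}_i\,\{i-2;a\}_i.
\]
\end{theorem}

\begin{proof}
The second formula is \eqref{eq:knot} combined with Proposition~\ref{prop:orth}.
The first is its case $r=1$, since $(-1)^i\{i\}!\,s_{i,1}=a^iq^{i(i-1)/2}$ by
Lemma~\ref{lem:one}.
\end{proof}

Applying Lemma~\ref{lem:one} once more, with $p=\pm1$, removes the inner sum.

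\begin{corollary}
The left-handed trefoil $3_1=K_1$ and the figure-eight knot $4_1=K_{-1}$ satisfy
\begin{align*}
\mathscr{H}_n(3_1)&=\sum_{i=0}^n(-1)^ia^{2i}q^{i(i-1)}\qbin{n}{i}\{n+i-1;a\}_i\,\{i-2;a\}_i,\\
\mathscr{H}_n(4_1)&=\sum_{i=0}^n\qbin{n}{i}\{n+i-1;a\}_i\,\{i-2;a\}_i.
\end{align*}
\end{corollary}

\end{document}
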